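\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\LIM}{\operatorname{LIM}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\epsilon}{\varepsilon}

\title[Analytic torsion with polynomial potentials]{Analytic Torsion of Vector Bundles with Polynomial Potentials}
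\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a vector bundle of any rank over a closed manifold $M$ of any dimension, with a potential that restricts to a fixed nondegenerate polynomial on each fiber. We express the Quillen metric of the Witten Laplacian on $E$, with arbitrary flat coefficients, through the Quillen metric of $M$, the torsion of the fiber and a local anomaly. The anomaly vanishes when $\dim M$ is odd and the polynomial is even. This contains a theorem of Dai and Liu and removes its condition on the rank. Their condition on $\dim M$ cannot be removed: we exhibit a nonzero anomaly in every positive even dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Analytic torsion was introduced by D. B. Ray and I. M. Singer \cite{RS}, and identified with Reidemeister torsion by J. Cheeger \cite{Ch} and W. M\"uller \cite{Mu}. For a complex with Laplacian $\Delta$ and number operator $N$, write $\underline\Delta$ for the restriction of $\Delta$ to $(\ker\Delta)^\perp$ and put
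\begin{equation}\label{eq:zeta}
\zeta(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\Tr_s\big(Ne^{-t\underline\Delta}\big)\,dt,\qquad \log T=-\frac12\zeta'(0).
\end{equation}
The Quillen metric on $\det H=\bigotimes_i(\det H^i)^{(-1)^i}$ is $\norm{\cdot}=T\,|\cdot|$, where $|\cdot|$ is the $L^2$ metric on harmonic forms.

For a fibration of closed manifolds, the Quillen metric of the total space can be expressed through the base, the fiber and the Leray spectral sequence. Formulas of this type are due to X. Dai and R. B. Melrose \cite{DM}, W. L\"uck, T. Schick and T. Thielmann \cite{LST}, and X. Ma \cite{Ma}; the holomorphic version is due to A. Berthomieu and J.-M. Bismut \cite{BB}. R. Mickler \cite{Mi} recently proved the analogue for flat superconnections of finite rank over an odd-dimensional base.

A noncompact fiber needs a potential to make the spectrum discrete. Torsion invariants of polynomial potentials on $\C^k$ are studied in \cite{FF,TY}. The closest work to this paper is that of X. Dai and D. Liu \cite{DL}, who consider a vector bundle of rank $k$ over $M^n$ with the potential $\tau|y|^2/2$. Their main theorem states that the total space and the base have the same Quillen metric when $n$ is odd and $k$ is even.

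The purpose of this paper is to find the formula for all $n$ and $k$, for polynomial potentials of any degree and for any flat coefficients, and to decide which of the two parity conditions is needed.

Let $Y=\R^k$. Let $f$ be a real polynomial on $Y$ of degree $m\ge2$ whose top homogeneous part has no critical point except $0$. Examples are nondegenerate quadratic forms, $(|y|^2-1)^2$, and real parts of homogeneous complex polynomials with an isolated singularity. Let $G\subset O(k)$ be a closed subgroup preserving $f$. Let $\pi:E\to M^n$ be a vector bundle over a closed Riemannian manifold, with fiber $Y$, structure group $G$ and a $G$-connection. Then $f$ defines a function $h$ on $E$, and the connection defines the metrics
\[
g_\epsilon=\epsilon^{-2}g_M+g_Y .
\]
Let $F$ be a flat complex bundle on $M$ with an arbitrary Hermitian metric, and set $\chi_F=\chi(M)\rk F$. We denote by $\Delta_\epsilon$ the Laplacian of $d_h=d+dh\wedge$ on $\Omega(E,\pi^*F)$ for the metric $g_\epsilon$, and by $N_H,N_Y$ the horizontal and vertical degrees.

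\begin{theorem}\label{thm:zeta}
The spectrum of $\Delta_\epsilon$ is discrete. As $t\to0$, both $\Tr_s(Ne^{-t\Delta_\epsilon})$ and $\Tr_s(N_Ye^{-t\Delta_\epsilon})$ have asymptotic expansions in integer powers of $t^{1/(2m-2)}$. Hence the zeta function \eqref{eq:zeta} extends meromorphically and is regular at $0$, and the Quillen metric $\norm{\cdot}_{E,\epsilon}$ on $\det H_{(2)}(E,d_h)$ is defined.
\end{theorem}

When $M$ is a point we obtain the Laplacian $\Delta_Y$ and the torsion $T(Y,f)$ of the fiber. The representation $\ker\Delta_Y$ of $G$ gives a graded unitary flat bundle $\cH$ on $M$. The Leray spectral sequence, which is not assumed to degenerate, gives an identification
\begin{equation}\label{eq:leray}
\det H_{(2)}(E,d_h)\cong\bigotimes_i\big(\det H(M,\cH^i\otimes F)\big)^{(-1)^i}.
\end{equation}
Let $\norm{\cdot}_{M,\epsilon}$ be the Quillen metric of the right side for $\epsilon^{-2}g_M$. Finally, let $\fa(\epsilon)$ be the coefficient of $t^0$ in the expansion of
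\[
\Tr_s(N_Ye^{-t\Delta_\epsilon})-\chi_F\Tr_s(N_Ye^{-t\Delta_Y}).
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
The function $\fa$ extends smoothly to $[0,\infty)$ with $\fa(0)=0$. For all $n$, $k$ and $\epsilon>0$,
\begin{equation}\label{eq:main}
\log\frac{\norm{\cdot}_{E,\epsilon}}{\norm{\cdot}_{M,\epsilon}}=\chi_F\log T(Y,f)-\cA(\epsilon),\qquad \cA(\epsilon)=\int_0^\epsilon\fa(s)\frac{ds}s .
\end{equation}
Moreover:
\begin{enumerate}
\item If $n$ is odd and $f(-y)=f(y)$, then $\cA=0$ and $\norm{\cdot}_{E,\epsilon}=\norm{\cdot}_{M,\epsilon}$.
\item If the connection of $E$ is flat, then $\cA=0$.
\item In general $\fa(\epsilon)$ is the integral over $M$ of a density determined by finite jets of the metrics and the connections. For $m>2$ it is a polynomial in $\epsilon$.
\end{enumerate}
\end{theorem}

In particular the anomaly $\cA$ always disappears in the adiabatic limit. If $f$ is a quadratic form, let $E^-\subset E$ be its negative subbundle, with rank $k_-$ and orientation bundle $o(E^-)$. The fiber term is then absorbed by the Thom isomorphism.

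\begin{corollary}\label{cor:thom}
Let $f$ be a nondegenerate quadratic form. For the Quillen metrics, the Thom isomorphism
\[
\big(\det H(M,F\otimes o(E^-))\big)^{(-1)^{k_-}}\longrightarrow\det H_{(2)}(E,d_h)
\]
has norm $e^{-\cA(\epsilon)}$. If $n$ is odd, it is an isometry for every rank and signature.
\end{corollary}

The main theorem of \cite{DL} is the case $f=\tau|y|^2/2$, $F=\C$, $n$ odd, $k$ even. The next result shows that its conclusion fails over an even-dimensional base, even if $\chi(M)=0$.

\begin{theorem}\label{thm:example}
Let $f=\tau|y|^2/2$ with $\tau>0$, and let $F=\C$. Let $M=(\R/2\pi\Z)^2$, and give $E=M\times\R^2$ the connection $d+\lambda\sin x^1\,dx^2\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then, for fixed $\epsilon$ and $\tau$,
\[
\cA(\epsilon)=\frac{\pi\epsilon^6}{480\,\tau^3}\,\lambda^2+O(\lambda^4)\qquad(\lambda\to0).
\]
There are examples with $\cA(\epsilon)\ne0$ for every even $n\ge2$ and every $k\ge2$.
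\end{theorem}

Thus, for the potential of \cite{DL} and $n,k\ge1$, the two Quillen metrics agree for all bundles and connections if and only if $n$ is odd or $k=1$.

There are two difficulties. The first is the geometry at infinity. By O'Neill's formula, the curvature of $g_\epsilon$ grows like $|y|^2$ unless the connection is flat. The heat expansion of X. Dai and J. Yan \cite{DY}, used in \cite{DL}, is set in bounded geometry, so we do not rely on results of either paper. Instead we rescale around points that escape to infinity as $t\to0$, and show that the rescaled heat kernels are smooth in all parameters. This gives an expansion which is uniform in the adiabatic limit, and it is the source of $\cA$.

The second difficulty is uniformity for large time. As in \cite{BB,DL}, we integrate a closed $1$-form along a contour. One side of our contour is a gauge transformation that splits off the fiberwise harmonic forms exactly. This splitting comes from homological perturbation theory, and it was applied to torsion in finite rank by Mickler \cite{Mi}.

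Section \ref{sec:prel} contains the splitting and the basic estimates. Theorem \ref{thm:zeta} is proved in Section \ref{sec:heat}. Section \ref{sec:inter} states two intermediate theorems, from which Section \ref{sec:main} derives Theorem \ref{thm:main} and Corollary \ref{cor:thom}. The intermediate theorems are proved in Sections \ref{sec:large} and \ref{sec:index}, and Theorem \ref{thm:example} in Section \ref{sec:example}.

\section{Preliminaries}\label{sec:prel}

We write $\jb y=(1+|y|^2)^{1/2}$ and $\{A,B\}=AB+BA$. The constants $C,c,q$ may change from line to line. They may depend on the orders of derivatives and weights, but not on the scaling parameters.

\subsection{The Witten complex of a vector bundle}
Let $\cS$ be the space of $F$-valued forms on $E$ that decay rapidly with all their derivatives. As in \cite[Section 3]{BLo},
\[
d_h=d_Y+d_H+\iota_T .
\]
Here $d_Y=d+df\wedge$ acts along the fibers, $d_H$ is the horizontal covariant exterior derivative, and the curvature $T$ is a $2$-form on $M$ with values in the linear vector fields generated by $G$. Set $D_Y=d_Y+d_Y^*$ and $D_H=d_H+d_H^*$. Every $G$-equivariant operator on $Y$ supercommutes with $d_H$ and $d_H^*$. In particular $\{D_Y,D_H\}=0$.

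Lemma \ref{lem:apriori} below, for $M$ a point, shows that $\Delta_Y$ has discrete spectrum and that the common domain of its powers is the Schwartz space. Let $P$ be the fiberwise orthogonal projection onto $\ker\Delta_Y$. Since $d_H^2=-\{d_Y,\iota_T\}$, the connection $Pd_HP$ is flat. The filtration of $\cS$ by horizontal degree has $E_2=H(M,\cH\otimes F)$, and \eqref{eq:leray} is the composite of the canonical isomorphisms $\det E_r\cong\det E_{r+1}$, $r\geq 2$. Signs play no role for metrics.

\subsection{Splitting off the harmonic forms}

\begin{lemma}\label{lem:split}
Let $d$ be a differential on a space with a finite auxiliary grading $N_Y$. Suppose $\{d,Q\}=1-P+S$, where $P$ is an idempotent commuting with $N_Y$, and $S$ strictly lowers $N_Y$. Then there is an idempotent $\Pi$ commuting with $d$ such that $\ker\Pi$ is acyclic, and $\Pi-P$ is a linear combination of words in $P$ and $S$ containing both letters.
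\end{lemma}

\begin{proof}
We have $(z-P)^{-1}=z^{-1}+z^{-1}(z-1)^{-1}P$, and the Neumann series of $(z-P+S)^{-1}$ in powers of $S$ is finite. Let $\Pi$ be its residue at $z=1$. This is the Riesz projector of $P-S=1-\{d,Q\}$, so it commutes with $d$. Words without $P$ have no pole at $z=1$. On $\ker\Pi$ the operator $P-S$ is nilpotent, so the null-homotopic map $\{d,Q\}$ is invertible there.
\end{proof}

A \emph{smoothing form} is a form on $M$ with values in the bundle associated with some finite-dimensional $G$-invariant space of finite rank operators on $Y$ with Schwartz kernels. Apply the lemma to $d_h$, with $Q=d_Y^*\Delta_Y^{-1}(1-P)$ and $S=\{\iota_T,Q\}$. Then $\Pi-P$ is a sum of smoothing forms of degrees $\ge2$. As in \cite[Section 3]{Mi}, put
\[
U=P\Pi+(1-P)(1-\Pi),\qquad U_u=1+u(U-1),\quad 0\le u\le1 .
\]
These operators are unipotent and preserve $N$, and $U\Pi=PU$. Hence $Ud_hU^{-1}$ commutes with $P$. Moreover $U_ud_hU_u^{-1}=d_h+\sum_{l\ge2}R_{u,l}$, where $R_{u,l}$ is a smoothing $l$-form of vertical degree $1-l$.

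For $a,b>0$ define
\[
\cU_{a,b,u}=a^{N_H/2}b^{N_Y/2}U_u,\qquad d_{a,b,u}=\cU_{a,b,u}\,d_h\,\cU_{a,b,u}^{-1}.
\]
Taking adjoints in the fixed space $L^2(g_1)$, we get the operator
\begin{equation}\label{eq:D}
D_{a,b,u}=d_{a,b,u}+d_{a,b,u}^*=\sqrt b\,D_Y+\sqrt a\,D_H+\frac a{\sqrt b}(\iota_T+\iota_T^*)+\cR ,
\end{equation}
where $\cR=\sum_{l\ge2}a^{l/2}b^{(1-l)/2}(R_{u,l}+R_{u,l}^*)$. Put $\Delta_{a,b,u}=D_{a,b,u}^2$, and omit $u$ when $u=0$. Then $\Delta_{a,b}$ is unitarily equivalent to the Witten Laplacian of $a^{-1}g_M+b^{-1}g_Y$. In particular $t\Delta_\epsilon$ corresponds to $(a,b)=(\epsilon^2t,t)$.

\subsection{Three families of operators}
Fix $x_0\in M$. Near $x_0$ use normal coordinates $x$, a flat frame of $F$, and the radial gauge for $E$, so that the connection form $A=A_i\,dx^i$ vanishes at $0$. With a cutoff function, extend $g_M$, $g^F$ and $A$ to $\R^n$ so that the metrics are constant and $A=0$ outside a ball. All estimates below are uniform in $x_0$. The form
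\[
\tilde A=\sigma^{-1}A_i(\sigma X)\,dX^i
\]
is smooth in $(\sigma,X)\in\R\times\R^n$, has skew-symmetric values, and is $O(|X|)$. We consider three families of operators $D$, each with a size $\Lambda\ge1$.

\smallskip
\noindent\textbf{(G)} The global operator $D_{a,b,u}$, with $a$ bounded and $\Lambda=a^{-1}+b+b^{-1}$.

\smallskip
\noindent\textbf{(L)} The operator \eqref{eq:D} for the extended data on $\R^n\times Y$, written in the coordinates $x=\sigma X$, where $a=\sigma^2$. It is defined for $\sigma$ in a compact interval around $0$, and $\Lambda=b+b^{-1}$.

\smallskip
\noindent\textbf{(S)} Put $w=\eta+\delta^mZ$ and $f_\delta(w)=\delta^mf(w/\delta)$, a polynomial in $(\delta,w)$. Let $D$ be the Witten--Dirac operator on $\R^n_X\times\R^k_Z$ defined by the metric $g^F(\sigma X)$ on $F$, and by the Riemannian metric and the closed $1$-form
\begin{equation}\label{eq:S}
g_{M,ij}(\sigma X)\,dX^idX^j+|dZ+\kappa\tilde Aw|^2,\qquad (\nabla f_\delta)(w)\cdot dZ .
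\end{equation}
Here $\sigma,\kappa,\delta$ vary \emph{independently} in compact intervals around $0$, while $\eta\in\R^k$ and $\Lambda=\jb\eta$. When $\delta>0$ and
\begin{equation}\label{eq:param}
b=\delta^{2m-2},\qquad \kappa=\sigma^2\delta^{-m},
\end{equation}
the substitution $y=w/\delta$ identifies (S) with (L) at $u=0$.

\smallskip
We write (L) and (S) in orthonormal frames and on half-densities, so they act on $L^2$ of Lebesgue measure. To treat all cases together, put $p=(X,Z)$, with $Z=w=y$ in (G) and (L), and with $X$ omitted in (G). In each case $D=D^0+\cR$, where $D^0$ is a Witten--Dirac operator; $\cR=0$ in (S). The coefficients of $D^0$, each of their derivatives in the variables and the parameters, and the ellipticity constant of $D^0$ are bounded by $C(\Lambda\jb p)^q$.

\subsection{A priori estimates}
Put $\rho=\jb p$ in (G) and (L), and $\rho=(\jb X^3+\jb w^3+\jb Z)^{1/3}$ in (S). Since the connection is orthogonal, $\jb w$ has zero horizontal gradient. In (S) we thus have $|d\jb w|\le C$ and $|dZ|\le C\jb X\jb w$. Hence in all cases
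\begin{equation}\label{eq:rho}
|d\rho|\le C\Lambda
\end{equation}
for the metric defining $D^0$. As $\rho$ is proper, this metric is complete, so $D^0$ is essentially self-adjoint on $C_c^\infty$ \cite{Che}. So is $D$, because $\cR$ is bounded and symmetric. Let $\norm v_j=\norm{(1+D^2)^{j/2}v}$.

\begin{lemma}\label{lem:apriori}
Let $v$ lie in the domain of every power of $D$.
\begin{enumerate}
\item $\norm{\jb w^jv}\le C\Lambda^q\norm v_j$ for every $j$, with $q=0$ in \textup{(S)}.
\item For $\varpi=\jb X^s\jb Z^{s'}$ with $s,s'\in\R$, and with $q$ depending only on $l$,
\[
\sum_{|\alpha|\le l}\norm{\varpi\,\partial^\alpha v}\le C\Lambda^q\sum_{i\le l}\norm{\varpi\jb p^qD^iv}.
\]
\item For every $j$ we have $|v(x,y)|\le C\Lambda^q\jb y^{-j}\norm v_q$ in \textup{(G)}, the same bound at $X=0$ in \textup{(L)}, and $|v(0)|\le C\jb\eta^{-j}\norm v_q$ in \textup{(S)}.
\end{enumerate}
\end{lemma}

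\begin{proof}
(1) The gradient of the potential is vertical, and its flow preserves the horizontal distribution. So $(D^0)^2$ is the nonnegative undeformed Laplacian plus
\[
b\big(|\nabla f|^2+O(|\nabla^2f|)\big)\ \text{ in (G), (L)},\qquad |\nabla f_\delta|^2+O(|\nabla^2f_\delta|)\ \text{ in (S)},
\]
where the derivatives are evaluated at $w$; the case $\delta=0$ follows by continuity. Uniformly in $\delta$ we have $|\nabla f_\delta|\ge c|w|^{m-1}-C$ and $|\nabla^2f_\delta|\le C\jb w^{m-2}$. This proves the case $j=1$ on the whole domain of $D$, which is its maximal domain. The operator $[D,\jb w^j]\jb w^{-j}$ has norm at most $C\Lambda^q$, with $q=0$ in (S). Applying the case $j=1$ to $\jb w^jv$ gives
\[
\norm{\jb w^{j+1}v}\le C\Lambda^q\big(\norm{\jb w^jDv}+\norm{\jb w^jv}\big),
\]
and (1) follows by induction.

(2) Freeze the coefficients of $D^0$ on balls of radius $c(\Lambda\jb p)^{-q}$. This shows that the interior elliptic estimate on the unit coordinate ball around $p$ holds with constant $C(\Lambda\jb p)^q$. Multiply by $\varpi$, sum over unit balls, write $D^0=D-\cR$, and use induction on $l$. On each weighted Sobolev space $\cR$ has norm at most $C\Lambda^q$, with $q$ independent of the weight.

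(3) Use the Sobolev inequality, then (2), then (1). In (G) and (L) take $\varpi=\jb X^{-q}\jb y^j$. In (S) take $\varpi=\jb X^{-q}\jb Z^{-q-j}$ and use $\jb\eta\le C\jb w\jb Z$; the loss $\jb\eta^q$ in (2) does not depend on $j$.
\end{proof}

In case (G) it follows that $D$ has compact resolvent, and that the norms $\norm\cdot_j$ define the topology of $\cS$, with constants polynomial in $\Lambda$. So the Hodge decomposition holds in $\cS$, and $H_{(2)}(E,d_h)=H(\cS,d_h)$. The heat semigroup acts on $\cS$ and $\cS'$, and maps $\cS'$ to $\cS$ for $t>0$. By Duhamel's formula, $e^{-D^2}$ has a Schwartz kernel that depends smoothly on the parameters, and each seminorm of each derivative is $O(\Lambda^q)$.

We will also use the following form of Landau's inequality.

\begin{lemma}\label{lem:landau}
Consider a family of smooth functions $\phi$ on a fixed compact cube, each with two numbers $L,\Omega\ge1$. Suppose each derivative of $\phi$ is $O((L\Omega)^q)$, and that for every $j$ we have $\phi=O(L^{q}\Omega^{-j})$ for some $q$. Then each derivative of $\phi$ has the latter property.
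\end{lemma}

\begin{proof}
Iterate $\norm{\partial_i\phi}_\infty^2\le C\norm\phi_\infty(\norm\phi_\infty+\norm{\partial_i^2\phi}_\infty)$.
\end{proof}

\section{Heat kernel expansion and the torsion zeta function}\label{sec:heat}

Let $K(p,p')$ be the kernel of $e^{-D^2}$. Write $\lambda=\sigma$ in case (L), and $\lambda=(\sigma,\kappa,\delta)$ in case (S).

\begin{proposition}\label{prop:smooth}
The kernel $K$ is smooth in $(\lambda,p,p')$, and its $\lambda$-derivatives are given by iterating Duhamel's formula. For all $\alpha$ and $j$,
\begin{align*}
|\partial_\lambda^\alpha K(0,y;0,y')|&\le C\Lambda^q\jb y^{-j}\jb{y'}^{-j}&&\text{in \textup{(L)}},\\
|\partial_\lambda^\alpha K(0,0)|&\le C\jb\eta^{-j}&&\text{in \textup{(S)}}.
\end{align*}
\end{proposition}

\begin{proof}
Let $\rho_R=\min(\rho,R)$ with $R\geq1$. Uniformly in $R$,
\[
\norm{[D,\rho_R^j]v}\le C\Lambda^q\norm{\rho_R^{j-1}v}.
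\]
For $D^0$ this is \eqref{eq:rho}. For $\cR$ it follows from the rapid decay of its kernel and from $|\rho_R^j(X,y)-\rho_R^j(X,y')|\le C\jb{y-y'}^j\rho_R^{j-1}(X,y')$. Integrating in $s$ and using induction on $j$, we get
\[
\norm{\rho^je^{isD}v}\le C(\Lambda\jb s)^q\norm{\rho^jv}.
\]
Apply this to the sections $D^iv$ and use Lemma \ref{lem:apriori}(2). We find that $e^{isD}$ acts on the Schwartz space of $\R^{n+k}$, with bounds polynomial in $\Lambda$ and $s$. Averaging against a Gaussian in $s$, we see that $e^{-tD^2}$ acts on the Schwartz space with bounds polynomial in $\Lambda$, uniformly for $0\le t\le1$. So do all $\partial^\alpha_\lambda(D^2)$. Duhamel's formula can therefore be iterated on this space. Thus $K$ is a smooth function of $\lambda$ with values in tempered distributions, and each derivative is polynomially bounded in $\Lambda$.

On the other hand, every $D^je^{-D^2}$ is uniformly bounded on $L^2$. By Lemma \ref{lem:apriori}(2), each $(p,p')$-derivative of $K$ is $O((\Lambda\jb p\jb{p'})^q)$. Cut $K$ off to a unit ball around $(p_0,p_0')$ and take its Fourier transform, with dual variable $\zeta$. Lemma \ref{lem:landau} applies with $\Omega=\jb\zeta$ and $L=\Lambda\jb{p_0}\jb{p_0'}$. Hence $K$ is jointly smooth, and each $\partial_\lambda^\alpha K$ is $O((\Lambda\jb p\jb{p'})^q)$.

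For $\alpha=0$, the stated bounds follow from Lemma \ref{lem:apriori}(3), used in both variables. For general $\alpha$, apply Lemma \ref{lem:landau} with $(L,\Omega)=(\Lambda,\jb y\jb{y'})$ in (L), and $(L,\Omega)=(1,\jb\eta)$ in (S).
\end{proof}

\begin{lemma}\label{lem:local}
Let $\sigma=\sqrt a$. On $E_{x_0}\times E_{x_0}$, the kernel of $e^{-\Delta_{a,b,u}}$ differs from the kernel $\sigma^{-n}K(0,y;0,y')$ of case \textup{(L)} by
\[
O\big(a^i(b+b^{-1})^q\jb y^{-j}\jb{y'}^{-j}\big)
\]
for all $i$ and $j$, where $q$ depends only on $j$.
\end{lemma}

\begin{proof}
We use finite propagation speed, as in \cite{CGT,BL}. For a function $\phi$ on the base, $\norm{[D_{a,b,u},\phi]}\le\sigma\norm{d\phi}_\infty$, since $\cR$ commutes with $\phi$. So the wave group moves supports in the base with speed at most $\sigma$. The global and local wave groups therefore agree near $E_{x_0}$ for $|s|\le c/\sigma$. Write $e^{-x^2}=\phi_1(x)+\phi_2(x)$, where $\hat\phi_1$ is supported in this interval and $\sup\jb x^q|\phi_2(x)|=O(\sigma^\infty)$ for every $q$. The two kernels of $\phi_1(D)$ agree on $E_{x_0}\times E_{x_0}$, and the two kernels of $\phi_2(D)$ are bounded by Lemma \ref{lem:apriori}(3).
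\end{proof}

\begin{theorem}\label{thm:expansion}
Let $B=N$ or $N_Y$, and $\nu=m(k+n/2)$. There is a smooth function $\Psi_B$ on $[0,\infty)\times[0,1]$ such that, with $b=\delta^{2m-2}$ and $a=\kappa\delta^m$,
\begin{equation}\label{eq:expansion}
\Tr_s\big(Be^{-\Delta_{a,b}}\big)=\kappa^{-n/2}\delta^{-\nu}\,\Psi_B(\kappa,\delta)+O(a^\infty),
\end{equation}
uniformly for $0<\delta\le1$ and bounded $\kappa$. If $f$ is even, $\Psi_B$ extends to a smooth even function of $\delta$.
\end{theorem}

\begin{proof}
In case (S) put
\[
\tilde\Psi(\sigma,\kappa,\delta)=\int_M\int_{\R^k}\tr_s\big(BK(0,0)\big)\,d\eta\,d\mathrm{vol}(x_0).
\]
This function is smooth by Proposition \ref{prop:smooth}. The reflection $X\mapsto-X$ carries the data with parameters $(\sigma,\kappa,\delta)$ to those with $(-\sigma,\kappa,\delta)$. So $\tilde\Psi$ is even in $\sigma$, and by Whitney's theorem on even functions it is smooth in $(\sigma^2,\kappa,\delta)$. Substituting $\sigma^2=\kappa\delta^m$ defines $\Psi_B$. If $f$ is even, then $m$ is even and \eqref{eq:S} is unchanged under $\delta\mapsto-\delta$.

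Under \eqref{eq:param}, the point $Z=0$ is $y=\eta/\delta$. Passing from the kernel of (L) to that of (S) gives a factor $\delta^{-(m-1)k}$, and $dy=\delta^{-k}d\eta$. By Lemma \ref{lem:local}, the supertrace is therefore $\sigma^{-n}\delta^{-mk}\tilde\Psi$ plus an error. The error is $O(a^\infty)$, because $b\ge ca^2$ when $\kappa$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
Discreteness was shown after Lemma \ref{lem:apriori}. With $t=r^{2m-2}$, formula \eqref{eq:expansion} reads
\begin{equation}\label{eq:ray}
\Tr_s\big(Be^{-t\Delta_\epsilon}\big)=\epsilon^{-n}r^{-n(m-1)-mk}\,\Psi_B(\epsilon^2r^{m-2},r)+O(t^\infty).
\end{equation}
Taylor's formula gives the expansion. The Mellin transform in \eqref{eq:zeta} then has only simple poles, and $1/\Gamma(s)$ removes the one at $0$.
\end{proof}

\section{Some intermediate results}\label{sec:inter}

For any of our complexes, and for $0\ne\mu\in\det H(d)$, define
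\[
\Phi(d,\mu)=\log|\mu|^2-\int_1^\infty\Tr_s\big(Ne^{-t\underline\Delta}\big)\frac{dt}t+\gamma\Tr_s\big(N|_{\ker\Delta}\big),
\]
where $\gamma$ is Euler's constant. Suppose that, as $t\to0$, a function is a finite linear combination of negative powers of $t$ plus $c_1\log t+c_0+o(1)$. We then define its $\LIM$ to be $c_0-\gamma c_1$.

\begin{proposition}\label{prop:Phi}
\begin{enumerate}
\item $\LIM\Phi(\sqrt t\,d,t^{N/2}\mu)=\log\norm\mu^2$.
\item Fix $0\neq\mu\in\det H_{(2)}(E,d_h)$ and put $\Phi(a,b,u)=\Phi(d_{a,b,u},\cU_{a,b,u}\mu)$. If a dot denotes the derivative in one parameter and $B=\dot\cU\cU^{-1}$, then
\[
\dot\Phi=\Tr_s\big((B+B^*)e^{-\Delta_{a,b,u}}\big).
\]
In particular $a\partial_a\Phi=\Tr_s(N_He^{-\Delta_{a,b,u}})$ and $b\partial_b\Phi=\Tr_s(N_Ye^{-\Delta_{a,b,u}})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $1/\Gamma(s)=s+\gamma s^2+\cdots$, we have $\zeta'(0)=\LIM\int_t^\infty\Tr_s(Ne^{-s\underline\Delta})\,ds/s$. The other terms of $\Phi$ add up to $\log|\mu|^2+(\log t+\gamma)\Tr_s(N|_{\ker\Delta})$, whose $\LIM$ is $\log|\mu|^2$.

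(2) This is the variation argument of \cite{RS}, which is justified by the remarks after Lemma \ref{lem:apriori}. From $\dot d=[B,d]$ and $[N,d]=d$ we get
\[
\big(\Tr_s(Ne^{-t\Delta})\big)^{\textstyle\cdot}=t\partial_t\Tr_s\big((B+B^*)e^{-t\Delta}\big).
\]
The kernel of $\Delta$ has constant dimension in each degree, and the derivative of $\log|\cU\mu|^2$ is the supertrace of $B+B^*$ compressed to it. This cancels the boundary term at $t=\infty$.
\end{proof}

Let $\Phi_M(a)$ be the alternating sum of the functions $\Phi$ for the complexes $(\Omega(M,\cH^i\otimes F),\sqrt a\,d_H)$, evaluated on $a^{N_H/2}\mu$ by means of \eqref{eq:leray}. Let $\Phi_Y(b)=\Phi(\sqrt b\,d_Y,b^{N_Y/2}\mu_Y)$ for the complex on $Y$, where $|\mu_Y|=1$. Put
\[
\theta(a,b)=\Tr_s(N_Ye^{-\Delta_{a,b}}),\qquad\theta_f(b)=\Tr_s(N_Ye^{-b\Delta_Y})=b\Phi_Y'(b),
\]
and $\chi_f'=\Tr_s(N_Y|_{\ker\Delta_Y})$.

\begin{theorem}\label{thm:large}
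For $0<a\le1\le b$:
\begin{enumerate}
\item $\Tr\big((1-P)e^{-\Delta_{a,b,1}}\big)\le Ca^{-q}e^{-cb}$.
\item $\big|\Tr_s(N_YPe^{-\Delta_{a,b,1}})-\chi_F\chi_f'\big|\le Ca^{-q}b^{-1/2}$.
\item $\lim_{b\to\infty}\big(\Phi(a,b,1)-\chi_F\chi_f'\log b\big)=\Phi_M(a)+\gamma\chi_F\chi_f'$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:large}.

\begin{theorem}\label{thm:index}
Let $0<a\le1$.
\begin{enumerate}
\item Let $B=B_0+\sum_{l\ge2}a^{l/2}B_l$, where $B_0$ is $0$, $N_Y$ or $N_Y(1-P)$, and $B_l$ is a smoothing $l$-form depending polynomially on $u$. For $b>0$ and $0\le u\le1$,
\[
\big|\Tr_s(Be^{-\Delta_{a,b,u}})-\chi_F\Tr_s(B_0e^{-b\Delta_Y})\big|\le C\sqrt a\,(b+b^{-1})^q .
\]
\item $\big|\Tr_s(N_YPe^{-\Delta_{a,b,1}})-\chi_F\chi_f'\big|\le C\sqrt a$ for $b\ge1$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:index}.

\section{Proof of the main theorem}\label{sec:main}

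Fix $\epsilon$, and let $a=\epsilon^2t$ with $t\to0$. We integrate $d\Phi$ along the contour
\[
(a,t,0)\longrightarrow(a,1,0)\longrightarrow(a,1,1)\longrightarrow(a,\infty,1).
\]

\subsection{The first side}\label{sub:first}
By Proposition \ref{prop:Phi},
\begin{equation}\label{eq:side1}
\Phi(a,t,0)=\Phi(a,1,0)+\chi_F\big(\Phi_Y(t)-\Phi_Y(1)\big)-J(t),
\end{equation}
where $J(t)=\int_t^1(\theta(a,b)-\chi_F\theta_f(b))\,db/b$. We claim that
\begin{equation}\label{eq:J}
\LIM J=2\cA(\epsilon).
\end{equation}

Compare Theorems \ref{thm:expansion} and \ref{thm:index}(1) for fixed $\delta>0$. They show that $\xi^{-n}\Psi_{N_Y}(\xi^2,\delta)$ tends to $\delta^\nu\chi_F\theta_f(b)$ as $\xi\to0$. So $\Psi_{N_Y}(\xi^2,\delta)$ vanishes to order $n$ along $\xi=0$, and the quotient is smooth on $[0,\infty)\times[0,1]$. Subtracting its value at $\xi=0$, we obtain a smooth function $\Xi$ with $\Xi(0,\delta)=0$ and
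\begin{equation}\label{eq:Xi}
\theta(a,b)-\chi_F\theta_f(b)=\delta^{-\nu}\,\Xi(\sigma\delta^{-m/2},\delta)+O(a^\infty),\qquad\sigma=\sqrt a .
\end{equation}
Write its Taylor expansions as $\Xi\sim\sum_{l\ge0}\Xi_l(\xi)\delta^l$ and $\Xi_l\sim\sum_{j\ge1}\Xi_{jl}\xi^j$. At $b=t=r^{2m-2}$, the main term of \eqref{eq:Xi} is $r^{-\nu}\Xi(\epsilon r^{(m-2)/2},r)$. Hence
\begin{equation}\label{eq:a}
\fa(\epsilon)=\Xi_\nu(\epsilon)\quad(m=2),\qquad\fa(\epsilon)=\sum_{l+j(m-2)/2=\nu}\Xi_{jl}\,\epsilon^j\quad(m>2).
\end{equation}
Thus $\fa$ is smooth, $\fa(0)=0$, and $\fa$ is a polynomial if $m>2$.

For $r\le\delta\le1$ we have $\sigma\delta^{-m/2}\le\epsilon$, so \eqref{eq:Xi} may be integrated:
\[
J(t)=(2m-2)\int_r^1\delta^{-\nu}\,\Xi(\sigma\delta^{-m/2},\delta)\frac{d\delta}\delta+o(1),\qquad\sigma=\epsilon r^{m-1}.
\]
Take an integer $L>\nu+m/2$. Then $\Xi=\sum_{l<L}\Xi_l(\xi)\delta^l+O(\xi\delta^L)$, and the remainder contributes $O(\sigma)$. Put $p_l=2(\nu-l)/m$. With the substitution $\xi=\sigma\delta^{-m/2}$, the $l$-th term contributes
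\[
J_l=\frac{4(m-1)}m\int_\sigma^{\epsilon r^{(m-2)/2}}\Big(\frac\xi\sigma\Big)^{p_l}\,\Xi_l(\xi)\frac{d\xi}\xi .
\]
Recall that $\Xi_l(\xi)=O(\xi)$. If $p_l<0$, then $J_l\to0$ by dominated convergence. If $p_l\ge0$, we may replace the lower limit by $0$, with an error $O(\sigma)$.

For $m=2$, the resulting integral is a multiple of $\sigma^{-p_l}$. Only $l=\nu$ contributes to $\LIM J$, and it gives $2\int_0^\epsilon\Xi_\nu(\xi)\,d\xi/\xi$. For $m>2$ the upper limit tends to $0$, and Taylor expansion of $\Xi_l$ gives the terms
\[
\frac{4(m-1)}{m(j+p_l)}\,\Xi_{jl}\,\epsilon^j\,r^{\,l+j(m-2)/2-\nu}.
\]
When the exponent of $r$ vanishes, $j+p_l=2j(m-1)/m$, and the term equals $2\Xi_{jl}\epsilon^j/j$. In both cases \eqref{eq:J} follows from \eqref{eq:a}.

\subsection{The second side}
Here $\dot\cU\cU^{-1}=a^{N_H/2}(U-1)U_u^{-1}a^{-N_H/2}$, which has the form required in Theorem \ref{thm:index}(1) with $B_0=0$. Hence
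\begin{equation}\label{eq:side2}
\Phi(a,1,0)=\Phi(a,1,1)+O(\sqrt a).
\end{equation}

\subsection{The third side}
Write $N_Y=N_Y(1-P)+N_YP$. By Theorems \ref{thm:large} and \ref{thm:index}, for $b\ge1$,
\begin{multline*}
\big|b\partial_b\Phi(a,b,1)-\chi_F\theta_f(b)\big|\\
\le C\min\big(\sqrt a\,b^q,\ a^{-q}e^{-cb}\big)+C\min\big(\sqrt a,\ a^{-q}b^{-1/2}\big).
\end{multline*}
Integrate against $db/b$ over $[1,\infty)$. Split the first integral at a large multiple of $|\log a|$, and the second at a large power of $1/a$. The result is $O(\sqrt a\,|\log a|^{q+1})$. Since $\Phi_Y(b)-\chi_f'\log b\to\gamma\chi_f'$ as $b\to\infty$, Theorem \ref{thm:large}(3) gives
\begin{equation}\label{eq:side3}
\Phi(a,1,1)=\Phi_M(a)+\chi_F\Phi_Y(1)+o(1).
\end{equation}

\subsection{Matching the constant terms}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combining \eqref{eq:side1}, \eqref{eq:side2} and \eqref{eq:side3}, we get
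\[
\Phi(\epsilon^2t,t,0)=\Phi_M(\epsilon^2t)+\chi_F\Phi_Y(t)-J(t)+o(1).
\]
On both $E$ and $M$, the map $\epsilon^{N_H}$ carries the $L^2$ norm with parameter $\epsilon$ to the one with parameter $1$, up to the factor $\epsilon^{n/2}$. This factor cancels in the ratio of Quillen metrics, since the two complexes have the same Euler characteristic. Taking $\LIM$, and using Proposition \ref{prop:Phi}(1) and \eqref{eq:J}, we obtain \eqref{eq:main}.

(1) If $n$ is odd, then $\chi_F=0$. If also $f$ is even, then $m$ is even and $\Psi_{N_Y}$ is even in $\delta$. So \eqref{eq:ray} contains only odd powers of $r$, and $\fa=0$.

(2) If the connection is flat, then $\Delta_{a,b}=aD_H^2+b\Delta_Y$, and each eigenspace of $\Delta_Y$ gives a flat bundle on $M$. The McKean--Singer formula for these bundles gives $\theta(a,b)=\chi_F\theta_f(b)$.

(3) The constant term of \eqref{eq:ray} involves finitely many derivatives of $\tilde\Psi$ at $\sigma=\delta=0$. By Duhamel's formula, their integrands depend only on finite jets of the data at $x_0$. The term containing $\chi_F$ is local by the Gauss--Bonnet--Chern theorem. The remaining assertions were proved in \eqref{eq:a}.
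\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thom}]
Write $f=\frac12\sum s_j(y^j)^2$. Then $\ker\Delta_Y$ is spanned by
\[
\omega_0=e^{-\frac12\sum|s_j|(y^j)^2}\bigwedge_{s_j<0}\sqrt{|s_j|/\pi}\,dy^j ,
\]
so $\cH\cong o(E^-)$, placed in degree $k_-$. The Thom isomorphism is the Leray isomorphism for this generator, because $e^f\omega_0$ has integral $1$ over the negative subspace. For $k_-=0$ it is $[\alpha]\mapsto[e^{-h}\pi^*\alpha]$.

Put $\ell=\frac14\sum_j\operatorname{sgn}(s_j)\log(|s_j|/\pi)$. Then $\log|\omega_0|=-\ell$. In one variable, the nonzero eigenvalues on $1$-forms are $2|s_j|i$ with $i\ge1$, and their regularized product is $\sqrt{\pi/|s_j|}$. This factor has Euler characteristic $\operatorname{sgn}(s_j)$, so the product formula gives $\log T(Y,f)=(-1)^{k_-}\ell$. Giving $\omega_0$ its $L^2$ norm instead of norm $1$ adds $-(-1)^{k_-}\chi_F\ell$ to the logarithm of the Quillen metric on $M$. This cancels the fiber term in \eqref{eq:main}.
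\end{proof}

\section{Large time behavior: Proof of Theorem \ref{thm:large}}\label{sec:large}

At $u=1$ the complex is the orthogonal sum of the ranges of $1-P$ and $P$.

\subsection{The acyclic part}
Let $v\in(1-P)\cS$. The spectral gap of $\Delta_Y$ and Lemma \ref{lem:apriori}(1) on $Y$ give $\norm{\jb yv}\le C\norm{D_Yv}$. Since $D_Y$ and $D_H$ anticommute, \eqref{eq:D} yields
\[
\norm{D_{a,b,1}v}\ge\big(\sqrt b-Cb^{-1/2}\big)\norm{D_Yv}\ge c\sqrt b\,\norm v
\]
for large $b$, uniformly in $a\le1$. Also $\Tr e^{-\Delta_{a,b,1}/2}\le C\Lambda^q$ by Lemma \ref{lem:apriori}(3). This proves (1). It also shows that this summand is acyclic, and that its contribution to $\Phi(a,b,1)$ tends to $0$ as $b\to\infty$.

\subsection{The harmonic part}
On $P\cS=\Omega(M,\cH\otimes F)$ the differential is
\begin{equation}\label{eq:Bb}
\mathbb B_b=\sqrt a\,d_H+\sum_{l\ge2}a^{l/2}b^{(1-l)/2}\beta_l=b^{N_Y/2}\,\mathbb B_1\,b^{-N_Y/2},
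\end{equation}
where $\beta_l$ is an $l$-form with values in $\operatorname{End}\cH$. This is a perturbation of $\mathbb B_\infty=\sqrt a\,d_H$ of order zero and size $O(b^{-1/2})$. By Duhamel's formula, the heat operators differ by $O(a^{-q}b^{-1/2})$ in trace norm. For $\mathbb B_\infty$, the McKean--Singer formula shows that the supertrace in (2) is $\chi_F\chi_f'$. This proves (2).

For (3) we compare the small eigenvalues with a finite model; compare \cite[Section 4]{Mi}. Fix $a$. Let $\square_b$ be the Laplacian of $\mathbb B_b$, and let $c>0$ be smaller than the first positive eigenvalue of $\square_\infty$. Let $P_b$ be the spectral projection of $\square_b$ for $[0,c]$, with range $V_b$. Then $P_b\to P_\infty$ in norm, and $V_\infty=\ker\square_\infty=E_2$.

The element $\mu_b=\cU_{a,b,1}\mu$ lies in $\det H(V_b)\cong\det V_b$. Its squared norms in these two lines differ by the alternating product of the powers of the small positive eigenvalues. Therefore
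\begin{multline}\label{eq:small}
\Phi(\mathbb B_b,\mu_b)=\log|\mu_b|^2_{\det V_b}+\Tr_s\big(N\varphi(\square_b)P_b\big)\\
-\int_1^\infty\Tr_s\big(Ne^{-t\square_b}(1-P_b)\big)\frac{dt}t ,
\end{multline}
where $\varphi(x)=-\log x-\int_1^\infty e^{-tx}dt/t$ is continuous on $[0,\infty)$, with $\varphi(0)=\gamma$. The last two terms of \eqref{eq:small} converge to their values at $b=\infty$.

Apply Lemma \ref{lem:split} to $\mathbb B_1$, with the idempotent $P_\infty$ and $Q=\mathbb B_\infty^*\square_\infty^{-1}(1-P_\infty)$. We obtain an idempotent $\Pi'$ such that $\Pi'-P_\infty$ preserves $N$ and strictly lowers $N_Y$. It maps $V_\infty$ isomorphically onto its range $V'$, a finite-dimensional subcomplex. The differential of $V'$ raises the horizontal filtration by at least $2$, and the inclusion of $V'$ induces the identity on $E_2=V_\infty$.

For a finite-dimensional filtered complex, the canonical isomorphism $\det V'\cong\det H(V')$ is, up to sign, the composite of those of the pages of its spectral sequence \cite{Fr}. Also, $U$ induces the identity on $E_2$. Hence $\mu_1=\pm\Pi'\mu_\infty$ in $\det V'$, where $\mu_\infty\in\det V_\infty$ is the element defining $\Phi_M(a)$.

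Put $\Pi_b'=b^{N_Y/2}\Pi'b^{-N_Y/2}$. On $V_\infty$ it converges to the identity. The map $P_b$ is a chain map that induces the identity on cohomology. So for large $b$,
\[
\mu_b=\pm P_b\,\Pi_b'\,b^{N_Y/2}\mu_\infty\quad\text{in }\det V_b .
\]
Since $\Tr_s(N_Y|_{V_\infty})=\chi_F\chi_f'$, we get
\[
\log|\mu_b|_{\det V_b}^2=\log|\mu_\infty|^2+\chi_F\chi_f'\log b+o(1).
\]
Thus the limit in (3) is $\Phi(\mathbb B_\infty,\mu_\infty)$, formed with $N=N_H+N_Y$. The function $\Phi_M(a)$ is formed with $N_H$. As $N_Y$ commutes with $\mathbb B_\infty$, its supertrace vanishes on each positive eigenspace. The difference is therefore $\gamma\chi_F\chi_f'$, and (3) follows.\qed

\section{A local index theorem: Proof of Theorem \ref{thm:index}}\label{sec:index}

We count Clifford variables in the manner of \cite{Ge} and \cite[Section 4]{BZ}, working in case (L). The algebra $\operatorname{End}(\Lambda\R^n)$ is generated by the $2n$ elements $e^i\wedge\mp\iota_{e_i}$, and its supertrace vanishes on products of fewer than $2n$ of them. We say that a family of operators has \emph{order $\le s$} if, for each $j$, its Taylor coefficient of $\sigma^j$ has degree at most $2j+s$ in these generators. Orders add under composition.

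Let $D_M$ be the de Rham operator $d+d^*$ on $\R^n$, with coefficients in $F$, for the metrics $g_M(\sigma X)$ and $g^F(\sigma X)$. It has order $\le1$. By the Weitzenb\"ock formula \cite[Section 4]{BZ}, $D_M^2$ is a connection Laplacian plus $\sigma^2$ times an endomorphism of degree $\le4$. The connection form is $\sigma$ times an endomorphism of degree $\le2$. Hence $D_M^2$ has order $\le0$.

Write $D=D_M+\sqrt b\,D_Y+D'$. The operator $D'$ has two kinds of terms. The connection of $E$ gives a term of degree $1$, which is $O(\sigma^2)$ because $A(0)=0$. The curvature and $\cR$ give terms of degree $\le l$ with a factor $\sigma^l$, where $l\ge2$. So $D'$ has order $\le-2$, and the same is true of $B-B_0$. Consequently
\[
D^2-(D_M^2+b\Delta_Y)=\{D_M+\sqrt b\,D_Y,D'\}+D'^2
\]
has order $\le-1$. At $\sigma=0$, the operator $D^2=-\sum\partial_{X^i}^2+b\Delta_Y$ has degree $0$. By the iterated Duhamel formula of Proposition \ref{prop:smooth}, the family
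\[
Be^{-D^2}-B_0\,e^{-D_M^2}\,e^{-b\Delta_Y}
\]
has order $\le-1$. For $j\le n$, its coefficient of $\sigma^j$ has degree less than $2n$, and hence zero supertrace. Evaluate the kernel at $X=X'=0$ and take the supertrace along the fiber. By Taylor's formula and Proposition \ref{prop:smooth}, the result is $O(\sigma^{n+1}(b+b^{-1})^q)$.

Now multiply by $\sigma^{-n}$, integrate over $x_0$, and apply Lemma \ref{lem:local}. The same lemma for $k=0$ and the McKean--Singer formula give
\[
\sigma^{-n}\int_M\tr_s e^{-D_M^2}(0,0)\,d\mathrm{vol}(x_0)=\chi_F+O(\sigma^\infty).
\]
This proves (1).

For (2), apply the same argument on $M$ to \eqref{eq:Bb}, with $k=0$ and with $F$ replaced by the graded bundle $\cH\otimes F$. The term $\sqrt b\,D_Y$ is absent, and all coefficients are bounded for $b\ge1$. So the constants do not depend on $b$.\qed

\section{A nonzero anomaly: Proof of Theorem \ref{thm:example}}\label{sec:example}

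A superscript $(2)$ will denote the coefficient of $\lambda^2$. The estimates of Sections \ref{sec:prel} and \ref{sec:heat} hold with $\lambda\in[-1,1]$ as one more smooth parameter. The $\lambda$-derivatives of the error in \eqref{eq:Xi} are $O(a^{-q})$, hence $O(a^\infty)$ by Lemma \ref{lem:landau}. So \eqref{eq:Xi} may be differentiated in $\lambda$. Since $\chi_F=0$, it follows that $\theta^{(2)}(a,b)\to0$ as $a\to0$ for fixed $b\le1$, and that $\fa^{(2)}(\epsilon)$ is the constant term of $\theta^{(2)}(\epsilon^2t,t)$. Also $\cA$ vanishes at $\lambda=0$, and it is even in $\lambda$ by a reflection of $Y$.

Let $\theta_H=\Tr_s(N_He^{-\Delta_{a,b}})$. Proposition \ref{prop:Phi} gives
\begin{equation}\label{eq:closed}
a\partial_a\theta=b\partial_b\theta_H .
\end{equation}
The Euler characteristic vanishes, so we may replace $N_H$ by $N_H-1=\pi_2-\pi_0$, where $\pi_i$ is the projection onto horizontal degree $i$.

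\subsection{Traces on the fiber and on the base}
Let $\mathsf K=y^1\partial_2-y^2\partial_1$ and $\varsigma=dy^1\wedge dy^2\wedge$, and put $\omega=2\tau b$. In terms of the creation and annihilation operators of the harmonic oscillator,
\[
y^j=(\mathsf a_j+\mathsf a_j^*)/\sqrt{2\tau},\qquad b\Delta_Y=\omega\Big(\sum_j\mathsf a_j^*\mathsf a_j+N_Y\Big).
\]
Summing geometric series gives, for $0\le s\le1$,
\begin{align*}
W(s)&:=b^{-1}\Tr_s\big(e^{-(1-s)b\Delta_Y}\iota_{\mathsf K}\,e^{-sb\Delta_Y}\iota_{\mathsf K}^*\big)=\frac{e^{\omega(1-2s)}+1}{2\omega\sinh^2(\omega/2)},\\
H(s)&:=\Tr_s\big(e^{-(1-s)b\Delta_Y}\varsigma^*e^{-sb\Delta_Y}\varsigma\big)=\frac{e^{\omega(1-2s)}}{4\sinh^2(\omega/2)}=-\frac14W'(s).
\end{align*}
Exchanging the two inserted operators gives $-W(1-s)$ and $H(1-s)$ respectively.

Let $\phi=\cos x^1$ and $z=s(1-s)$, and let $L$ be $a$ times the scalar Laplacian of $M$. Poisson summation gives, up to $O(e^{-c/a})$ uniformly in $s$,
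\begin{align*}
\Tr\big(e^{-(1-s)L}\phi\,e^{-sL}\phi\big)&=\frac\pi{2a}\,e^{-az},\\
\Tr\big(e^{-(1-s)L}\phi\,Le^{-sL}\phi\big)&=\frac\pi{2a}\big(1+(1-s)^2a\big)e^{-az}.
\end{align*}
These errors are multiplied below by factors which, together with their images under $b\partial_b$, are $O(b^{-3})$ for $b\le1$. They do not affect the expansion, and we omit them.

\subsection{Second order perturbation}
Write $d_{a,b}=d_0+d_1+d_2$ according to horizontal degree, so that
\[
d_2=\pm\lambda\,ab^{-1/2}\phi\,dx^1\wedge dx^2\wedge\iota_{\mathsf K}.
\]
The part of $\Delta_{a,b}$ preserving $N_H$ is $b\Delta_Y+\{d_1,d_1^*\}+\{d_2,d_2^*\}$. The other parts are $\{d_2,d_1^*\}$ and
\[
\{d_2,d_0^*\}=\pm2\lambda a\,\phi\,dx^1\wedge dx^2\wedge\varsigma^*,
\]
together with their adjoints. Call their sum $V$; it is $O(\lambda)$.

The Hodge star of $M$ identifies the restrictions of $b\Delta_Y+\{d_1,d_1^*\}$ to horizontal degrees $0$ and $2$. So this operator alone contributes nothing to $\theta_H$. Terms linear in $V$ have zero trace. To order $\lambda^2$, Duhamel's formula leaves
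\[
-\Tr_s\big((\pi_2-\pi_0)\{d_2,d_2^*\}e^{-\Delta}\big)+\int_0^1(1-s)\Tr_s\big((\pi_2-\pi_0)e^{-(1-s)\Delta}Ve^{-s\Delta}V\big)\,ds,
\]
where $\Delta$ is the operator at $\lambda=0$. After division by $\lambda^2\pi a/2$, the contributions are as follows.
\begin{enumerate}
\item The term $\{d_2,d_2^*\}$ gives $-W(0)-W(1)$.
\item The term $\{d_2,d_1^*\}$ and its adjoint produce $d_2Le^{-s\Delta}d_2^*$ in degree $2$, and $d_2^*Le^{-s\Delta}d_2$ in degree $0$. They give
\begin{multline*}
\int_0^1(1-s)\big(1+(1-s)^2a\big)\big(W(s)+W(1-s)\big)e^{-az}ds\\
=\int_0^1\big(1+(1-3z)a\big)W(s)e^{-az}ds .
\end{multline*}
\item The term $\{d_2,d_0^*\}$ and its adjoint give
\begin{multline*}
4\int_0^1(1-s)\big(H(s)-H(1-s)\big)e^{-az}ds=-\int_0^1(1-2s)W'(s)e^{-az}ds\\
=W(0)+W(1)-\int_0^1\big(2+(1-4z)a\big)W(s)e^{-az}ds .
\end{multline*}
\end{enumerate}
Adding these, we find
\[
\theta_H^{(2)}=\frac{\pi a}2\int_0^1(az-1)We^{-az}ds=-a\partial_a\Big(\frac{\pi a}2\int_0^1We^{-az}ds\Big).
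\]
By \eqref{eq:closed} and the vanishing of $\theta^{(2)}$ at $a=0$,
\[
\theta^{(2)}(a,b)=-\frac{\pi a}2\int_0^1(\omega\partial_\omega W)\,e^{-az}ds .
\]

\subsection{The constant term}
Only the part of $-\omega\partial_\omega W$ that is even under $s\mapsto1-s$ contributes. This part is
\[
12\,\omega^{-3}+\big((1-2s)^2-\tfrac13\big)\omega^{-1}+O(\omega).
\]
Put $a=\epsilon^2t$ and $\omega=2\tau t$. The coefficient of $\omega^{-1}$ has integral zero, and $\int_0^1z^2ds=1/30$. So the constant term is
\[
\fa^{(2)}(\epsilon)=\frac\pi2\cdot12\cdot\frac1{60}\cdot\frac{\epsilon^6}{8\tau^3}=\frac{\pi\epsilon^6}{80\,\tau^3}.
\]
Integrating against $d\epsilon/\epsilon$ gives the stated formula for $\cA$.

Finally, since the Euler characteristic vanishes, adding trivial line bundles to $E$ does not change $\theta$. For even $n\ge4$, pulling $E$ back to $M\times S^{n-2}$ multiplies $\theta$ by $\chi(S^{n-2})=2$. This gives examples for all even $n\ge2$ and all $k\ge2$.\qed

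\end{document}
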